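\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[hmargin=0.9in,height=8.8in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}
\title{The De Vylder--Goovaerts conjecture for spectrally negative processes with classical and Parisian reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Vylder and Goovaerts conjectured in 2000 that the probability of ruin in a finite period does not increase when the claims of that period are replaced by their average. We prove this conjecture as a case of a general comparison theorem. For a spectrally negative process with exchangeable increments, reflected at two barriers, the joint distribution function of capital injections and dividends is Schur-concave in the jump sizes. This covers two-sided exit, ruin under a dividend barrier and weighted Kolmogorov--Smirnov statistics. We also prove the conjecture under Parisian reflection, where capital is injected only at Poisson times and at the end of the period, although Schur-concavity fails there. The proofs use scale functions with the claim distribution as a formal variable.

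\medskip
\noindent{\small\textbf{Key words:} finite-time ruin, capital injections, dividends, majorization, scale functions, L\'evy processes.\\
AMS 2020 Subject Classifications: 60G51, 60G09, 60E15, 91G05}
\end{abstract}

\section{Introduction}

Suppose that two companies have the same capital, collect the same premiums and pay the same total in claims during a year. They differ only in how this total is divided among the claims. We ask which of them is more likely to need a bail-out.

Fluctuation theory supplies many exact formulas for a company whose surplus is a spectrally negative L\'evy process. Capital injections and dividends under classical reflection are computed in \cite{APP}. Avram, P\'erez and Yamazaki \cite{APY} computed them under \emph{Parisian reflection}, where a deficit is covered only at the arrival times of a Poisson process. These formulas give transforms and discounted expectations as differences of ratios of scale functions. They do not show how a probability over a fixed period responds to a change in the claims.

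The basic question of this kind is a conjecture of De Vylder and Goovaerts \cite{DVG}. In their \emph{homogeneous risk model}, a random number $N$ of i.i.d.\ claims arrive in a given period, and the arrival times given $N$ are uniform order statistics. The Cram\'er--Lundberg model is the main example. Let $\psi(u)$ be the probability of ruin in the period with initial capital $u$, and let $\psi^{\rm eq}(u)$ be the same probability after each claim has been replaced by the average of the $N$ claims. The conjecture is that
\begin{equation}\label{conj}
\psi^{\rm eq}(u)\le\psi(u),\qquad u\ge0 .
\end{equation}
The ballot theorem gives equality at $u=0$. Robert \cite{Rob} proved a version of \eqref{conj} integrated over the initial capital. Ankirchner, Blanchet-Scalliet and Kazi-Tani \cite{ABK} proved it in the diffusion limit, and Kim, Kim and Kim \cite{KKK} proved it for three claims. To our knowledge, the general case has remained open.

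We prove \eqref{conj}, and obtain comparison theorems for the following processes:
\begin{enumerate}
\item[(1)] a spectrally negative process with classical reflection below and above, and
\item[(2)] the same process with Parisian reflection below.
\end{enumerate}
The underlying process needs only exchangeable increments. It may have a Gaussian part and jumps of unbounded variation. The results are as follows.
\begin{description}
\item[(capital injections and dividends)] For (1), making the claims more equal in the sense of majorization increases the joint distribution function of total injections and total dividends at every point.
\item[(ruin and two-sided exit)] In particular, the probability of ruin, with or without a dividend barrier, and the probability of leaving an interval are Schur-convex in the claims. Majorization is also necessary for the ordering of ruin probabilities.
\item[(Parisian bail-outs)] For (2), with a final settlement, averaging any number of the largest claims makes the total injection stochastically smaller. Averaging smaller claims can have the opposite effect.
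\end{description}
We do not treat Parisian reflection combined with a finite dividend barrier.

The main difficulty is that the horizon and the claims are fixed, so that an inequality between transforms is not enough. We work on a lattice and regard the claim probabilities as indeterminates. A transfer between two claims then becomes a second-order differential operator, and we must show that it produces a power series with nonnegative coefficients. This operator annihilates the scale functions. Hence only products of their first derivatives remain, and we rewrite these as sums over paths.

The lattice scale functions are those of Marchal \cite{Mar} and of Avram and Vidmar \cite{AV}. The summation by parts in Lemma \ref{key} is modeled on the proof that increasing failure rates are preserved by convolution \cite{BMP}. Schur monotonicity is known for two other functionals of randomly placed pieces: the probability of covering a circle by arcs \cite{HS}, and the height of a random tree with given degrees \cite{AD}. We do not use these two results.

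Section \ref{model} defines the processes and the scale functions, and Section \ref{main} states the results. Sections \ref{classical} and \ref{parisian} prove the lattice versions for (1) and (2), respectively. Section \ref{limit} passes to continuous time. The corollaries are proved in the appendix.

\section{Spectrally negative processes with given jumps}\label{model}

We choose the unit of time so that the period is $[0,1]$. Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and let $B^\circ$ be an independent standard Brownian bridge. For $u\ge0$, $\mu\in\R$, $\sigma\ge0$ and $\beta_1\ge\beta_2\ge\dots\ge0$ with $\sum_i\beta_i^2<\infty$, define
\begin{equation}\label{X}
X(t):=u+\mu t+\sigma B^\circ(t)+\sum_{i\ge1}\beta_i\big(t-1_{\{U_i\le t\}}\big),\qquad 0\le t\le1 .
\end{equation}
The series converges uniformly in probability, and every c\`adl\`ag process started at $u$ with exchangeable increments and no positive jumps is a mixture of such processes; see \cite{Kal} and \cite[Chapter 16]{KalB}. In particular, a spectrally negative L\'evy process has the law \eqref{X} given its terminal value and its ranked jump sizes.

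Note that $X(1)=u+\mu$. If $\sigma=0$ and there are finitely many claims $\beta_i$, then $X$ is the usual risk process with premium rate $c=\mu+\sum_i\beta_i$.

\subsection{Classical and Parisian reflection}

For $0<b<\infty$ and $u\le b$, let $Y=X+R-L$ be the reflection of $X$ in $[0,b]$. The capital injections $R$ and the dividends $L$ are nondecreasing and start at zero. They increase only when $Y=0$ and $Y=b$, respectively. The map $X\mapsto(R,L)$ is continuous for the uniform norm \cite[Section 14.8]{Whi}. It commutes with time changes, so $(R(1),L(1))$ is also continuous for the Skorokhod topology. For $b=\infty$ we put $L=0$ and $R(t)=\sup_{s\le t}X(s)^-$, where $x^-:=\max(-x,0)$.

Thus $\{R(1)>0\}$ is the event of ruin under the dividend barrier $b$, and $\{R(1)=L(1)=0\}$ is the event that $X$ stays in $[0,b]$.

Let $\mathcal T_r$ be the set of arrival times of an independent Poisson process of rate $r>0$. The process with Parisian reflection below \cite{APY} is $X_r=X+R_r$, where
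\[
R_r(t):=\max\{X(T)^-:T\in\mathcal T_r,\ T\le t\},\qquad \max\varnothing:=0 .
\]
If any remaining deficit is covered at the end of the period, the total injection is
\begin{equation}\label{Rbar}
\overline R_r:=R_r(1)+X_r(1)^-=\max\big(R_r(1),X(1)^-\big).
\end{equation}

\subsection{Majorization}

For nonnegative sequences, write $\beta\prec_w\beta'$ if, for every $n$, the sum of the $n$ largest entries of $\beta$ is at most that of $\beta'$. For finite vectors this is equivalent to
\begin{equation}\label{stoploss}
\sum_i(\beta_i-v)^+\le\sum_i(\beta_i'-v)^+,\qquad v\ge0 .
\end{equation}
If the lengths and the totals also agree, we write $\beta\prec\beta'$. In that case $\beta'$ is obtained from $\beta$, up to order, by finitely many transfers from one entry to another that is at least as large. For integer vectors, unit transfers suffice. See \cite[2.B, 4.B and 5.D]{MOA}. A function is \emph{Schur-concave} if it is nonincreasing for $\prec$.

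\subsection{The lattice model and its scale functions}\label{scale}

A \emph{word} $\mathbf w=(w_1,\dots,w_n)$ of nonnegative integers drives the walk $X_m=u+m-w_1-\dots-w_m$, $0\le m\le n$. For integers $0\le u\le b$, its reflection in $[0,b]$ is $Y_m=X_m+R_m-L_m$, where $R_0=L_0=0$ and
\[
R_m-R_{m-1}=(Y_{m-1}+1-w_m)^-,\qquad L_m-L_{m-1}=(Y_{m-1}+1-w_m-b)^+ .
\]
Under $\PP_{\bx}$, the word is a uniformly random permutation of a given vector $\bx$.

Fix a bound $M\ge2$ on the claims and indeterminates $p_0,\dots,p_M,\zeta$. A word has weight $p^{\mathbf w}:=p_{w_1}\cdots p_{w_n}$. Put
\[
p(s):=\sum_{j=0}^Mp_js^j,\qquad D_j:=\frac{\partial}{\partial p_j},\qquad
\cA f(i):=\sum_{j=0}^Mp_jf(i+1-j)-f(i).
\]
Throughout, $\cP$ denotes the set of formal power series with nonnegative real coefficients. It is closed under sums and products, and $1/(1-f)\in\cP$ if $f\in\cP$ has no constant term. For any function $\Phi$ of words,
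\begin{equation}\label{coef}
D_{x_1}\cdots D_{x_n}\sum_{\mathbf w}p^{\mathbf w}\Phi(\mathbf w)\Big|_{p=0}=n!\,\E_{\bx}(\Phi).
\end{equation}
We compute in the field of formal Laurent series in $\zeta$ over the fraction field of $\R[[p_0,\dots,p_M]]$. Infinite sums of scale functions converge in the sense that each power of $\zeta$ occurs in finitely many terms.

Define the \emph{scale functions} on $\Z$ by $W(i):=0$ for $i<0$ and
\begin{equation}\label{WZ}
\sum_{i\ge0}W(i)s^i=\frac1{p(s)-s},\qquad Z(i):=\sum_{k\ge0}\zeta^kW(i+k),\qquad \overline Z(i):=\sum_{j\le i}Z(j).
\end{equation}
Up to normalization, $W$ and $Z$ are the functions of \cite{AV}. For $i\ge0$, $p_0^{i+1}W(i)$ is a polynomial with constant term $1$, so $W(i)\ne0$. The definitions give
\begin{equation}\label{harm}
\cA W(i)=1_{\{i=-1\}},\qquad \cA Z(i)=\zeta^{-1-i}1_{\{i<0\}},\qquad Z(i)=W(i)+\zeta Z(i+1).
\end{equation}
Moreover, $f=Z$ and $f=\overline Z$ satisfy the boundary condition
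\begin{equation}\label{bc}
f(i)=\zeta^{-i}f(0),\qquad i\le0 .
\end{equation}

For $0\le u,w<a$, consider the words for which the walk started at $u$ and reflected at $0$ stays below $a$ and ends at $w$. Let $G_a(u,w)\in\cP$ be the sum of $p^{\mathbf w}\zeta^{R_n}$ over these words. Its value $G^0_a(u,w)$ at $\zeta=0$ counts the unreflected walks that stay in $[0,a-1]$. The following formulas are standard for numerical weights \cite{AV,Mar}. We include the proof because we need them coefficient by coefficient.

\begin{lemma}\label{green}
\begin{enumerate}
\item[(i)] For $0\le u<a$, we have $Z(u)/Z(a)=p_0G_a(u,a-1)\in\cP$.
\item[(ii)] For $0\le u,w<a$,
\[
G_a(u,w)=\frac{Z(u)}{Z(a)}W(a-1-w)-W(u-1-w).
\]
The same holds for $G_a^0$ with $W$ in place of $Z$.
\item[(iii)] For $d,j\ge0$ and $i<j$, we have $Z(i)Z(j-d)/Z(j)-Z(i-d)\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the matrix of one-step weights of the reflected walk on $\{0,\dots,a-1\}$, so that $G_a=(I-Q)^{-1}$. If $f$ satisfies \eqref{bc}, then $(I-Q)f=-\cA f+p_0f(a)1_{\{a-1\}}$ on this set. Hence
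\[
f(u)=-\sum_{w=0}^{a-1}G_a(u,w)\cA f(w)+p_0G_a(u,a-1)f(a),\qquad 0\le u<a .
\]
For (i), take $f=Z$. For (ii), take for $f$ the stated right-hand side, use \eqref{harm}, and then set $\zeta=0$. The expression in (iii), as a function of $i$, satisfies \eqref{bc}, vanishes at $j$, and has $-\cA f(w)=\cA Z(w-d)\in\cP$ for $w\ge0$. If $j\ge1$, we apply the formula with $a=j$ and use \eqref{bc} for negative $i$. If $j=0$, the expression is zero.
\end{proof}

\section{Main results}\label{main}

Theorem \ref{thm_lattice} below is proved in Sections \ref{classical} and \ref{parisian}. Theorems \ref{thm_classical} and \ref{thm_parisian} are deduced from it in Section \ref{limit}.

\subsection{Comparison under classical reflection}

\begin{theorem}[Capital injections and dividends]\label{thm_classical}
Let $X$ and $X'$ be given by \eqref{X} with the same $u$ and $\mu$, and with $\sigma\le\sigma'$ and $\beta\prec_w\beta'$. Then, for every $b\in(0,\infty]$ with $b\ge u$,
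\begin{equation}\label{order}
\PP\big(R(1)\le k,\ L(1)\le l\big)\ \ge\ \PP\big(R'(1)\le k,\ L'(1)\le l\big),\qquad k,l\ge0 .
\end{equation}
In particular, for finitely many claims and a fixed premium rate, the joint distribution function of $(R(1),L(1))$ is Schur-concave in the claims.
\end{theorem}

\begin{corollary}[Ruin and two-sided exit]\label{cor_exit}
Under the assumptions of Theorem \ref{thm_classical}:
\begin{enumerate}
\item[(i)] the probability of ruin under the dividend barrier $b\le\infty$ is no larger for $X$ than for $X'$;
\item[(ii)] the probability of leaving $[0,b]$ is no larger for $X$ than for $X'$.
\end{enumerate}
In particular, let $F_\beta(t):=\sum_{i\le n}\beta_i1_{\{U_i\le t\}}$ with $\sum_{i\le n}\beta_i=1$. Then $\sup_t(F_\beta(t)-t)$ and $\sup_t|F_\beta(t)-t|$ increase stochastically under majorization of $\beta$, and are stochastically smallest for equal weights.
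\end{corollary}

The condition on the jumps cannot be weakened.

\begin{corollary}[Characterization]\label{cor_iff}
Suppose that $\sigma=\sigma'=0$ and that $\beta,\beta'$ have finitely many nonzero entries. The following are equivalent:
\begin{enumerate}
\item[(i)] $\beta\prec_w\beta'$;
\item[(ii)] \eqref{order} holds for all $u$, $\mu$ and $b$;
\item[(iii)] $\PP(\inf_tX(t)<0)\le\PP(\inf_tX'(t)<0)$ for all $u$ and $\mu$.
\end{enumerate}
\end{corollary}

\begin{remark}
Positive jumps must be excluded. Let $u=1$, and let the only income be a payment of $3$ at an independent uniform time. Among the six orders of the three jumps, ruin occurs in four for the claims $(2,2)$, and in three for the claims $(3,1)$.
\end{remark}

\subsection{Comparison under Parisian reflection}

Let $\beta^{[n]}$ be the sequence obtained from $\beta$ by replacing each of its $n$ largest entries by their average.

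\begin{theorem}[Parisian bail-outs]\label{thm_parisian}
Fix $u\ge0$, $\mu\in\R$, $\sigma\ge0$, $r>0$ and $n\ge1$. Let $\overline R_r$ and $\overline R_r^{[n]}$ be the injections \eqref{Rbar} for the jumps $\beta$ and $\beta^{[n]}$, respectively. Then
\[
\PP\big(\overline R^{[n]}_r\le k\big)\ \ge\ \PP\big(\overline R_r\le k\big),\qquad k\ge0 .
\]
\end{theorem}

\begin{remark}
(i) Schur-concavity fails here. Take $\sigma=0$, $u=2$, $c=6$, and the claims $(6,1,1)\prec(6,2,0)$. In both cases $X(1)=0$. The expected times spent below zero are, respectively,
\[
\int_0^1t^3{\rm d}t+2\int_0^{5/6}t^2(1-t){\rm d}t+\int_0^{2/3}t(1-t)^2{\rm d}t=\frac{15}{32},\qquad
\int_0^1t^2{\rm d}t+\int_0^{2/3}t(1-t){\rm d}t=\frac{37}{81}.
\]
These are the limits of $\PP(\overline R_r>0)/r$ as $r\downarrow0$. Since $15/32>37/81$, the more equal claims are more likely to require a bail-out when $r$ is small.

(ii) The final settlement is needed. Take $\sigma=u=0$ and $c=1$. With claims $(1,1)$ the process is negative from time $\min(U_1,U_2)$ onward, and with claims $(2,0)$ from time $U_1$ onward. Hence equalization strictly increases $\PP(R_r(1)>0)$ for every $r>0$.
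\end{remark}

\subsection{The homogeneous, L\'evy and lattice models}

\begin{corollary}[The De Vylder--Goovaerts conjecture]\label{cor_dvg}
Consider a risk process with premium rate $c>0$ and a random number $N$ of claims in $[0,1]$, with total $S$. Suppose that, given $N$, the arrival times are uniform order statistics, and the claims are nonnegative, exchangeable and independent of the arrival times. Then
\[
\psi^{\rm eq}(u)\ \le\ \psi(u)\ \le\ \E\Big[\min\Big(1,\frac{(S-u)^+}{c}\Big)\Big],\qquad u\ge0 .
\]
The first inequality remains true under a dividend barrier $b\ge u$, $b>0$. Without dividends, it also remains true if solvency is checked only at time $1$ and at the times of an independent Poisson process.
\end{corollary}

\begin{corollary}[L\'evy processes]\label{cor_levy}
Let $X$ be any spectrally negative L\'evy process started at $u\ge0$. Replace its $n$ largest jumps in $[0,1]$ by their average, keeping their times. (Break ties at random, and average all jumps if there are fewer than $n$.) This does not decrease the distribution function of $(R(1),L(1))$, or that of $\overline R_r$, at any point.
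\end{corollary}

In the lattice model, fix $\eta\in(0,1)$. Let each time $m<n$ be observed independently with probability $1-\eta$, and let time $n$ always be observed. Write $\overline R$ for the maximum of $X_m^-$ over the observed times.

\begin{theorem}[Lattice model]\label{thm_lattice}
Let $\bx,\bx'$ be vectors of $n$ nonnegative integers, and let $u,k,l\ge0$ be integers.
\begin{enumerate}
\item[(i)] If $\bx\prec\bx'$, then $\PP_{\bx}(R_n\le k,L_n\le l)\ge\PP_{\bx'}(R_n\le k,L_n\le l)$ for every integer $b\ge u$.
\item[(ii)] If $\bx$ is obtained from $\bx'$ by moving one unit from a largest entry to an entry that is smaller by at least two, then $\PP_{\bx}(\overline R\le k)\ge\PP_{\bx'}(\overline R\le k)$.
\end{enumerate}
\end{theorem}

\section{Proofs for the lattice case with classical reflection}\label{classical}

In this section we prove Theorem \ref{thm_lattice}(i). It suffices to compare two vectors that differ by the transfer $(x,y)\to(x+1,y-1)$, where $1\le y\le x<M$. We fix $x$, $y$ and $b$, and put $a:=b+1$. For $0\le u\le b$ and functions $f,f_1,f_2$ on $\Z$, define
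\[
g_u:=\frac{Z(u)}{Z(a)},\qquad \rho_uf(i):=g_uf(i)-f(i-a+u),
\]
\[
\cB(f_1,f_2):=f_1(x)f_2(y)+f_1(y)f_2(x)-f_1(x+1)f_2(y-1)-f_1(y-1)f_2(x+1).
\]

\subsection{Auxiliary results}

By Lemma \ref{green}(ii), $\rho_uW(i)=G_a(u,a-1-i)$ for $0\le i<a$, while $\rho_uW(i)=0$ for $i<0$. Hence
\begin{equation}\label{rhoW}
\rho_uW(i)\in\cP,\qquad i<a .
\end{equation}
The next lemma extends this to subharmonic functions with one change of sign.

\begin{lemma}\label{sub}
Let $j\ge0$ and let $\kappa$ be an element of the field. Suppose that
\[
f(j)=0,\qquad -f(i)\in\kappa\cP\ \text{ for } i<j,\qquad \cA f(i)\in\kappa\cP\ \text{ for } i\ge j .
\]
Put $f_+(i):=f(i)1_{\{i>j\}}$. Then $\rho_uf_+(i)$ and $\rho_uf(i)$ belong to $\kappa\cP$ for $j<i\le a$ and $0\le u\le b$.
\end{lemma}

\begin{proof}
We have $\cA f_+(w)=0$ for $w<j$, and
\[
\cA f_+(w)=\cA f(w)-\sum_{m:\,w+1-m<j}p_mf(w+1-m)\in\kappa\cP,\qquad w\ge j .
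\]
Moreover, $f_+(i)=\sum_{w\ge j}\cA f_+(w)\,W(i-1-w)$. Indeed, both sides vanish for $i\le j$ and have the same image under $\cA$, which determines them recursively. Applying $\rho_u$ and \eqref{rhoW} proves the first claim. The second follows because, for $i>j$, the difference $\rho_uf(i)-\rho_uf_+(i)$ equals $-f(i-a+u)1_{\{i-a+u<j\}}$.
\end{proof}

Put $d:=x-y+1\ge1$ and $\alpha:=a-y+1\le a$. We introduce the antisymmetric kernels
\[
\cW(i,j):=W(i-1)W(j)-W(i)W(j-1),\qquad \cZ(i,j):=Z(i-d)Z(j)-Z(i)Z(j-d),
\]
and $\cW_+(i,j):=\cW(i,j)1_{\{i>j\}}$. The operators $\rho_u$ act on the first variable of a kernel unless stated otherwise.

\begin{lemma}\label{minors}
Let $0\le u\le b$ and $0\le j<i\le a$. Then
\begin{enumerate}
\item[(i)] $\rho_u\cW_+(i,j)\in W(j)\cP$;
\item[(ii)] $\rho_u\cZ(i,j)\in Z(j)\cP$;
\item[(iii)] $\sum_{k\ge0}\zeta^k\rho_u\cW_+(a+k,j)\in W(j)\cP$.
\end{enumerate}
\end{lemma}

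\begin{proof}
(i) The function $f=\cW(\cdot,j)$ vanishes at $j$ and on the negative integers. By Lemma \ref{green}(ii),
\begin{equation}\label{Wneg}
-\cW(m,j)=W(j)G^0_j(m,0),\qquad 0\le m<j .
\end{equation}
Also, $\cA f(m)=W(j)1_{\{m=0\}}$ for $m\ge0$. Hence Lemma \ref{sub} applies with $\kappa=W(j)$.

(ii) The function $f=\cZ(\cdot,j)$ vanishes at $j$, and $-f(m)\in Z(j)\cP$ for $m<j$ by Lemma \ref{green}(iii). Also, $\cA f(m)=Z(j)\cA Z(m-d)$ for $m\ge0$. Hence Lemma \ref{sub} applies with $\kappa=Z(j)$.

(iii) We have $\sum_{k\ge0}\zeta^k\cW(m+k,j)=Z(m-1)W(j)-Z(m)W(j-1)$. Use this for $m=a$ and $m=u$, together with $g_uZ(a)=Z(u)$ and \eqref{Wneg}. The sum in (iii) is then $W(j)$ times
\[
g_uZ(a-1)-Z(u-1)-\sum_{0\le k<j-u}\zeta^kG_j^0(u+k,0).
\]
By the last identity of \eqref{harm}, the first two terms equal $g_uW(a-1)-W(u-1)=G_a(u,0)$.

Consider a word counted by $G^0_j(u+k,0)$. Started at $u$, its unreflected walk stays in $[-k,j-1-k]$ and ends at $-k$. In particular, the word determines $k$. The walk reflected at $0$ receives exactly $k$ units of capital, never exceeds $j-1<a$, and ends at $0$. So this word occurs in $G_a(u,0)$ with the factor $\zeta^k$. Hence the displayed expression belongs to $\cP$.
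\end{proof}

Differentiating \eqref{WZ} and writing $*$ for convolution on $\Z$, we obtain
\begin{equation}\label{der}
D_jZ(i)=-(W*Z)(i-j),\qquad D_jD_mZ(i)=2(W*W*Z)(i-j-m).
\end{equation}
Define
\begin{equation}\label{gamma}
\gamma_u(m):=D_mZ(u)-g_uD_mZ(a)=\sum_{i\ge0}\rho_uW(i)\,Z(a-m-i).
\end{equation}
The following lemma is the main step.

\begin{lemma}\label{key}
For $0\le u,v\le b$, we have $\cB(\gamma_u,\gamma_v)\in Z(a)\cP$.
\end{lemma}

\begin{proof}
Let $V(i,j):=\cZ(\alpha-j,\alpha-i)$. Since $\alpha-d=a-x$,
\[
V(i,j)=Z(a-y+1-i)Z(a-x-j)-Z(a-x-i)Z(a-y+1-j).
\]
Comparing the four terms shows that $\cB\big(Z(a-\cdot-i),Z(a-\cdot-j)\big)=V(i+1,j)-V(i,j+1)$. Hence \eqref{gamma} and a summation by parts give
\[
\cB(\gamma_u,\gamma_v)=\sum_{i,j\ge0}\big[\rho_uW(i-1)\,\rho_vW(j)-\rho_uW(i)\,\rho_vW(j-1)\big]V(i,j).
\]
All rearrangements are allowed because, by \eqref{bc}, the order of $V(i,j)$ in $\zeta$ tends to infinity with $i+j$.

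The bracket is the kernel $\cW$ with $\rho_u$ applied to its first variable and $\rho_v$ to its second. Write $\cW(i,j)=\cW_+(i,j)-\cW_+(j,i)$, and exchange $i$ and $j$ in the second part, using the antisymmetry of $V$. In both parts, move the operator acting on the second variable to $V$ by shifting $j$. This gives $\cB(\gamma_u,\gamma_v)=T_{uv}+T_{vu}$, where
\begin{equation}\label{T}
T_{uv}:=\sum_{i>j\ge0}(\rho_u\cW_+)(i,j)\,(\rho_v\cZ)(\alpha-j,\alpha-i).
\end{equation}

By \eqref{bc}, for $J\le0$ we have $\rho_v\cZ(I,J)=\zeta^{-J}\rho_v\cZ(I,0)$, and this vanishes if also $I\le0$. Since $\alpha\le a$, only $j<a$ contributes to \eqref{T}. For such $j$, the terms with $i\ge a$ add up to
\[
\Big(\sum_{k\ge0}\zeta^k\rho_u\cW_+(a+k,j)\Big)(\rho_v\cZ)(\alpha-j,\alpha-a).
\]
Thus $T_{uv}$ is a finite sum of products indexed by $0\le j<i\le a$.

By Lemma \ref{minors}(i) and (iii), the first factor of each product is in $W(j)\cP$. By Lemma \ref{minors}(ii) and the observation above, the second is in $Z((\alpha-i)^+)\cP$. Since $(\alpha-i)^+\le a-1-j$, Lemma \ref{green}(i) shows that it is also in $Z(a-1-j)\cP$. Finally, Lemma \ref{green}(ii) gives
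\[
W(j)Z(a-1-j)=Z(a)\,G_a(a-1-j,a-1-j)\in Z(a)\cP .
\]
Hence $T_{uv}\in Z(a)\cP$, and the same holds for $T_{vu}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_lattice}(i)}

The terminal value $X_n$ is the same constant under $\PP_{\bx}$ and $\PP_{\bx'}$. With $z:=X_n+k-l$, the relation $L_n=X_n+R_n-Y_n$ gives
\[
\{R_n\le k,\ L_n\le l\}=\{R_n+(z-Y_n)^+\le k\}.
\]
If $z<0$, we may replace $z$ by $0$. If $z>b$, we may replace $(z,k)$ by $(b,k-z+b)$, and the event is empty when the new $k$ is negative. So assume that $0\le z\le b$, and set
\[
F(u):=\sum_{k\ge0}\zeta^k\sum_{\mathbf w}p^{\mathbf w}1_{\{R_n+(z-Y_n)^+\le k\}}
=\frac1{1-\zeta}\sum_{\mathbf w}p^{\mathbf w}\zeta^{R_n+(z-Y_n)^+},
\]
where $n$ is the length of $\mathbf w$. By \eqref{coef}, it suffices to prove that
\begin{equation}\label{goal}
(D_xD_y-D_{x+1}D_{y-1})F(u)\in\cP .
\end{equation}

Extend $F$ by \eqref{bc} and by $F(a)=F(b)$. Decomposing at the first letter gives $\cA F(u)=-\zeta^{(z-u)^+}/(1-\zeta)$ for $0\le u\le b$. This finite linear system has a unique solution, because its matrix is $-I$ at $p=0$. Put $v:=b-z$ and $\Delta:=Z(a)-Z(b)=Z(a)(1-g_b)$. Then
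\begin{equation}\label{F}
F(u)=\frac{Z(u)Z(v)}{\Delta}-\overline Z(u-z-1).
\end{equation}
Indeed, the right-hand side satisfies both boundary conditions, and $\cA\overline Z(i)=\zeta^{(-1-i)^+}/(1-\zeta)$ by \eqref{harm}.

By \eqref{der}, the derivatives $D_jD_m$ of $Z(i)$, $\overline Z(i)$ and $\Delta$ depend only on $j+m$. They therefore cancel in \eqref{goal}. The terms of $D_jD_mF(u)$ that contain only first derivatives add up to
\[
\frac{\Gamma_u(j)\Gamma_v(m)+\Gamma_u(m)\Gamma_v(j)}{\Delta},\qquad
\Gamma_u(j):=D_jZ(u)-\frac{Z(u)}{\Delta}D_j\Delta=\gamma_u(j)+\frac{g_u}{1-g_b}\gamma_b(j).
\]
Hence the expression in \eqref{goal} equals
\[
\frac{1}{(1-g_b)Z(a)}\,\cB\Big(\gamma_u+\frac{g_u}{1-g_b}\gamma_b,\ \gamma_v+\frac{g_v}{1-g_b}\gamma_b\Big).
\]
By Lemma \ref{green}(i), $g_u$, $g_v$ and $1/(1-g_b)$ are in $\cP$. Bilinearity and Lemma \ref{key} now give \eqref{goal}. \qed

\section{Proofs for the lattice case with Parisian reflection}\label{parisian}

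In this section we prove Theorem \ref{thm_lattice}(ii). We take $M$ to be the largest entry of $\bx'$, so that the transfer is $(M,y-1)\to(M-1,y)$ with $1\le y<M$. Put $\varrho:=\eta^{-1}-1>0$ and
\[
\{f,g\}:=D_Mf\,D_yg-D_yf\,D_Mg .
\]
This bracket is antisymmetric and obeys the chain rule in each argument.

For $i,j\in\Z$, let $H(i,j)$ be the sum of $p^{\mathbf w}\eta^{\#\{0\le m\le n:\,X_m<0\}}$ over all words that lead from $i$ to $j$. Replacing $u$ by $u+k$, we may assume that $k=0$. We may also assume that $z:=X_n\ge0$, since otherwise both probabilities vanish. By \eqref{coef}, it suffices to prove that
\begin{equation}\label{goal2}
(D_{M-1}D_y-D_MD_{y-1})H(u,z)\in\cP,\qquad u,z\ge0 .
\end{equation}

\subsection{Key identities}

\begin{lemma}\label{flux}
The expression in \eqref{goal2} equals $\varrho\,\{H(u,-1),H(0,z)\}$.
\end{lemma}

\begin{proof}
We work with power series in $p_0,\dots,p_M$ whose coefficients are banded matrices indexed by $\Z$. Let $Sf(i):=f(i+1)$ and $S_j:=S^{1-j}$. Let $\Omega$ be the diagonal matrix with entries $\eta$ on the negative integers and $1$ elsewhere. Then $H=(\Omega^{-1}-\sum_jp_jS_j)^{-1}$, so that
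\[
D_jH=HS_jH,\qquad D_jD_mH=HS_jHS_mH+HS_mHS_jH .
\]
Since $S_{j-1}=SS_j=S_jS$,
\[
(D_{M-1}D_y-D_MD_{y-1})H=HS_M(SH-HS)S_yH-HS_y(SH-HS)S_MH .
\]
Now $SH-HS=H(\Omega^{-1}S-S\Omega^{-1})H$. The only nonzero entry of the middle factor is $\varrho$, in position $(-1,0)$. This gives the claim.
\end{proof}

Let $\varphi\in\cP$ be the total weight of the words that lead from $-1$ to a first visit to $0$. Let $\chi\in\cP$ be the same sum with an extra factor $\eta$ per letter. These series have no constant term, and
\[
\varphi=p(\varphi),\qquad \chi=\eta\,p(\chi).
\]
They play the roles of $e^{-\Phi_q}$ and $e^{-\Phi_{q+r}}$ in \cite{AIZ,APY}. Put $K_j:=\sum_{i=0}^{j-1}\varphi^i\chi^{j-1-i}$, with $K_j:=0$ for $j\le0$. From $(\varphi-\chi)K_j=\varphi^j-\chi^j$, $j\ge0$, we get
\begin{align}
K_{i+j}&=\varphi^jK_i+\chi^iK_j, && i,j\ge0,\label{K1}\\
K_iK_{j-m}-K_{i-m}K_j&=(\varphi\chi)^{i-m}K_mK_{j-i}, && 0\le m\le i\le j.\label{K2}
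\end{align}
Write $p[\cdot,\cdot]$ and $p[\cdot,\cdot,\cdot]$ for the divided differences of the polynomial $p$. With $s$ a further indeterminate, define
\begin{gather*}
\nu_w:=\sum_jp_jK_{j-w},\qquad \nu:=\nu_0=p[\varphi,\chi],\qquad N:=p[s,\varphi,\chi]=\sum_{w\ge1}s^{w-1}\nu_w,\\
C:=\frac1{1-\nu},\qquad \widetilde C:=\frac1{\eta^{-1}-\nu},\qquad E:=\frac1{1-p[s,\varphi]},\qquad h:=NE,\\
A:=\frac1{1-p'(\varphi)},\qquad B:=\frac1{\eta^{-1}-p'(\chi)} .
\end{gather*}
All these series belong to $\cP$. Since $(\varphi-\chi)\nu=\varphi-\chi/\eta$,
\begin{equation}\label{ratio}
\frac\varphi\chi=\frac C{\widetilde C}=1+\varrho C\in\cP,\qquad C-\widetilde C=\varrho C\widetilde C\in\cP .
\end{equation}
In particular, $\varphi-\chi\in\cP$.

\begin{lemma}\label{Hformula}
We have $H(0,z)=C\varphi^z$ for $z\ge0$, and $\sum_{u\ge0}s^uH(u,-1)=\widetilde Ch$.
\end{lemma}

\begin{proof}
Fix $z\ge-1$, and let $f(i):=H(i,z)$ and $\widehat f(s):=\sum_{i\ge0}s^if(i)$. The walk is skip-free upwards, so $f(-m)=\chi^{m-1}f(-1)$ for $m\ge1$. Multiply row $i$ of $(\Omega^{-1}-\sum_jp_jS_j)f=1_{\{z\}}$ by $s^{i+1}$ and sum over $i\ge-1$. This gives
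\[
(p(s)-s)\widehat f(s)=f(-1)\big(\eta^{-1}-p[s,\chi]\big)-s^{z+1}.
\]
Setting $s=\varphi$, we find $f(-1)=\widetilde C\varphi^{z+1}$. If $z\ge0$, then $f(-1)=\chi f(0)$, and \eqref{ratio} gives the first formula. If $z=-1$, the right-hand side is $\widetilde C(\nu-p[s,\chi])=\widetilde C(\varphi-s)N$. The second formula follows because $p(s)-s=(\varphi-s)/E$.
\end{proof}

\subsection{Auxiliary results}

For $w\ge0$, put $\Lambda_w:=K_{M-w}\varphi^y-K_{y-w}\varphi^M$. By \eqref{K1},
\begin{equation}\label{Lambda}
\Lambda_w=\begin{cases}\varphi^y\chi^{y-w}K_{M-y},& w\le y,\\ \varphi^yK_{M-w},& w>y.\end{cases}
\end{equation}
Let $\Theta:=AB\Lambda_0\in\cP$. We write $\partial_\varphi$ and $\partial_\chi$ for the partial derivatives of $\nu_w$ as a polynomial in $\varphi$ and $\chi$. Then
\begin{equation}\label{Dnu}
D_j\varphi=A\varphi^j,\qquad D_j\chi=B\chi^j,\qquad D_j\nu_w=K_{j-w}+A\varphi^j\partial_\varphi\nu_w+B\chi^j\partial_\chi\nu_w .
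\end{equation}

\begin{lemma}\label{brackets}
\begin{enumerate}
\item[(i)] $\{\varphi,\chi\}=(\varphi-\chi)\Theta$, $\ \{\nu,\varphi\}=\Theta/\widetilde C$ and $\{\nu,\chi\}=\Theta/C$.
\item[(ii)] $\widetilde C\{\nu_w,\varphi\}+C\Theta\nu_w\in\cP$ for $w\ge1$.
\item[(iii)] $C\{\nu_w,\nu\}\in\cP$ for $w\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i), (ii) The first identity follows directly from \eqref{Dnu}. For $j\ge1$ we have
\[
(\varphi-\chi)\partial_\chi K_j=K_j-j\chi^{j-1},\qquad (\varphi-\chi)\partial_\varphi K_j=j\varphi^{j-1}-K_j .
\]
Hence, for $w\ge0$,
\[
\{\nu_w,\varphi\}=A\Lambda_w-\{\varphi,\chi\}\partial_\chi\nu_w
=A\Lambda_w-\Theta\nu_w+\Theta\sum_{j>w}p_j(j-w)\chi^{j-w-1}.
\]
This gives (ii), because $C-\widetilde C\in\cP$. For $w=0$ it gives $\{\nu,\varphi\}=\Theta(B^{-1}-\nu+p'(\chi))=\Theta/\widetilde C$. Since $K_M\chi^y-K_y\chi^M=\Lambda_0$, we likewise get
\[
\{\nu,\chi\}=B\Lambda_0+\{\varphi,\chi\}\partial_\varphi\nu=\Theta(A^{-1}+p'(\varphi)-\nu)=\Theta/C .
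\]

(iii) Substituting $\chi^j=\varphi^j-(\varphi-\chi)K_j$ in \eqref{Dnu} gives
\[
D_j\nu=\frac B{\widetilde C}K_j+\lambda\varphi^j,\qquad \lambda:=A\partial_\varphi\nu+B\partial_\chi\nu .
\]
By (i), \eqref{ratio} and Euler's identity for homogeneous polynomials,
\[
\{\nu,\varphi\}\partial_\varphi\nu_w+\{\nu,\chi\}\partial_\chi\nu_w
=\frac{\Theta}{C\chi}(\varphi\partial_\varphi+\chi\partial_\chi)\nu_w
=\frac{AB\Lambda_0}{C\chi}\sum_jp_j(j-w-1)K_{j-w}.
\]
Therefore \eqref{Dnu} yields
\[
\{\nu_w,\nu\}=\frac B{\widetilde C}\big(K_yK_{M-w}-K_{y-w}K_M\big)+\lambda\Lambda_w-\frac{AB\Lambda_0}{C\chi}\sum_jp_j(j-w-1)K_{j-w}.
\]
For $w=0$ the left-hand side vanishes, so $\lambda=\frac{AB}{C\chi}\sum_jp_j(j-1)K_j$. Hence
\begin{equation}\label{last}
C\{\nu_w,\nu\}=\frac{C}{\widetilde C}B\big(K_yK_{M-w}-K_{y-w}K_M\big)
+\frac{AB}\chi\sum_{j=1}^Mp_j\big[(j-1)K_j\Lambda_w-(j-w-1)K_{j-w}\Lambda_0\big].
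\end{equation}
The first term is in $\cP$ by \eqref{ratio} and \eqref{K2}; when $w>y$, nothing is subtracted. Since $y\ge1$ and $\varphi/\chi\in\cP$, it remains to show that each square bracket is in $\varphi^y\cP$.

For $j\le w$ this follows from \eqref{Lambda}. For $j>w$, the bracket equals
\[
wK_j\Lambda_w+(j-w-1)\big(K_j\Lambda_w-K_{j-w}\Lambda_0\big).
\]
If $w\le y$, then \eqref{K1} gives
\[
K_j\Lambda_w-K_{j-w}\Lambda_0=\Lambda_w(K_j-\chi^wK_{j-w})=\Lambda_w\varphi^{j-w}K_w .
\]
If $w>y$, then \eqref{K1} and \eqref{K2} give
\begin{align*}
K_j\Lambda_w-K_{j-w}\Lambda_0
&=\varphi^y\big[\varphi^{j-y}K_yK_{M-w}+\chi^y(K_{j-y}K_{M-w}-K_{j-w}K_{M-y})\big]\\
&=\varphi^y\big[\varphi^{j-y}K_yK_{M-w}+\chi^y(\varphi\chi)^{j-w}K_{w-y}K_{M-j}\big].
\end{align*}
Both expressions are in $\varphi^y\cP$. The last equality needs $j\le M$, and this is where we use that the unit is taken from a largest claim.
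\end{proof}

\subsection{Proof of Theorem \ref{thm_lattice}(ii)}

By Lemmas \ref{flux} and \ref{Hformula}, we must show that $\{\widetilde Ch,C\varphi^z\}\in\cP$. Both $C$ and $\widetilde C$ are functions of $\nu$, so $\{\widetilde C,C\}=0$ and
\begin{equation}\label{split}
\{\widetilde Ch,C\varphi^z\}=\widetilde C\varphi^z\,C^2\{h,\nu\}+z\varphi^{z-1}\,C\{\widetilde Ch,\varphi\}.
\end{equation}
From $h=NE$ and $1/E=1-\nu+(\chi-s)N$, we obtain
\[
D_jh=E^2\big[C^{-1}D_jN+ND_j\nu-N^2D_j\chi\big].
\]
Together with Lemma \ref{brackets}(i), this gives
\begin{align*}
C^2\{h,\nu\}&=E^2\,C\{N,\nu\}+Ch^2\Theta,\\
C\{\widetilde Ch,\varphi\}&=E^2\big[\widetilde C\{N,\varphi\}+C\Theta N\big]+C\widetilde C\Theta\big[h+(\varphi-\chi)h^2\big].
\end{align*}
Recall that $N=\sum_{w\ge1}s^{w-1}\nu_w$. The first line is in $\cP$ by Lemma \ref{brackets}(iii), and the second by Lemma \ref{brackets}(ii). Hence \eqref{split} is in $\cP$, and \eqref{goal2} follows by extracting the coefficient of $s^u$. \qed

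\section{Proofs for the continuous-time case}\label{limit}

A pointwise inequality between two distribution functions, on $\R$ or $\R^2$, is preserved when both laws converge weakly. Indeed, it holds in the limit at common continuity points, and then everywhere by right-continuity. We use this in each step below.

\subsection{The case of finitely many claims}\label{finite}

Let $X(t)=u+ct-\sum_{i\le m}x_i1_{\{U_i\le t\}}$, and compare two claim vectors with the same total. If $c\le0$, the paths are nonincreasing. Then $L(1)=0$ and $R(1)=\overline R_r=X(1)^-$, and there is nothing to prove. So let $c>0$.

For small $\delta>0$, put $n_\delta:=\lfloor c/\delta\rfloor$ and take integers $x_i^\delta\ge0$ with $\delta x_i^\delta\to x_i$. Place $x_i^\delta$ in position $\lceil n_\delta U_i\rceil$ of a word of length $n_\delta$, and fill the other positions with zeros. The $m$ positions are distinct with probability tending to one. Given this event, the word is a uniform permutation of its letters. Let $X^\delta$ be its walk, started at $\lfloor u/\delta\rfloor$. Then $\delta X^\delta_{\lfloor n_\delta\,\cdot\rfloor}\to X$ almost surely in the Skorokhod topology.

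\medskip
\noindent\emph{Classical reflection.} To prove \eqref{order} for $\bx\prec\bx'$, it suffices to treat one transfer $(x_1,x_2)\to(x_1+\varepsilon,x_2-\varepsilon)$ with $x_1\ge x_2\ge\varepsilon$. Suppose first that $b<\infty$, and let $\delta\downarrow0$ with $b/\delta$ an integer. Take $x_i^\delta=\lfloor x_i/\delta\rfloor$ and transfer $\lfloor\varepsilon/\delta\rfloor$ units. Theorem \ref{thm_lattice}(i) and the continuity of the reflection map give \eqref{order}. The case $b=\infty$ follows by letting $b\uparrow\infty$, since a given path pays no dividends once $b$ is large.

\medskip
\noindent\emph{Parisian reflection.} Let $x_1\ge\dots\ge x_m$ with $m\ge n$, and take $x_i^\delta=\lfloor x_i/\delta\rfloor$. Among the first $n$ entries, repeatedly move one unit from a largest to a smallest, until they differ by at most one. The giving entry is always at least the average of these $n$ entries, so it is a largest entry of the whole vector. Hence Theorem \ref{thm_lattice}(ii) applies at every step. The final vector, multiplied by $\delta$, converges to $\bx^{[n]}$.

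Take $\eta=e^{-r/n_\delta}$, and observe the lattice time $j$ when $\mathcal T_r$ meets $((j-1)/n_\delta,j/n_\delta]$. Almost surely, $\mathcal T_r\cap[0,1]$ is finite and contains no $U_i$. Therefore $\delta\overline R$ converges to the injection \eqref{Rbar} for both vectors. This proves Theorem \ref{thm_parisian} for $\sigma=0$ and finitely many claims.

\subsection{Proof of Theorem \ref{thm_classical}}

Suppose first that $\sigma=\sigma'=0$ and that $\beta\prec_w\beta'$ are vectors of length $m$. Put $\varepsilon:=\sum_i\beta_i'-\sum_i\beta_i\ge0$. For $q\ge m$, let $\bx$ be $\beta$ followed by $q$ entries $\varepsilon/q$, and let $\bx'$ be $\beta'$ followed by $q$ zeros. These vectors have the same total.

For $v\ge\varepsilon/q$, inequality \eqref{stoploss} for $\bx,\bx'$ is the same as for $\beta,\beta'$. For $0\le v<\varepsilon/q$, it follows from $\sum_i\min(x_i,v)\ge qv\ge\sum_i\min(x_i',v)$. Hence $\bx\prec\bx'$, and Section \ref{finite} applies. By the Glivenko--Cantelli theorem, the contribution of the added claims to \eqref{X} tends to zero uniformly as $q\to\infty$. This proves \eqref{order} for $\beta$ and $\beta'$.

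In the general case, let $\beta_{(m)}$ consist of $\beta_1,\dots,\beta_m$ and $m$ entries equal to $\sigma/\sqrt m$. Define $\beta'_{(m)}$ in the same way. Since \eqref{stoploss} is preserved by concatenation, $\beta_{(m)}\prec_w\beta'_{(m)}$. Consider the process \eqref{X} with jumps $\beta_{(m)}$ and no Gaussian part. By Donsker's theorem for the empirical process and the uniform convergence of the series in \eqref{X}, it converges in law to $X$. The same holds for $X'$, and \eqref{order} follows. \qed

\subsection{Proof of Theorem \ref{thm_parisian}}

We may assume that $\beta_1>0$. Use the vectors $\beta_{(m)}$ above, with $m\ge n$ so large that $\sigma/\sqrt m$ is strictly smaller than the average of $\beta_1,\dots,\beta_n$. Apply the argument of Section \ref{finite} to these $n$ entries. For small $\delta$, the giving entry is again a largest one at each step. So the inequality holds for $\beta_{(m)}$ and $(\beta^{[n]})_{(m)}$.

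Now let $m\to\infty$. The limit processes are almost surely continuous at the points of $\mathcal T_r$. Hence the injections \eqref{Rbar} converge in law, and the theorem follows. \qed

\appendix
\section{Proofs of the corollaries}

\subsection{Proof of Corollary \ref{cor_exit}}
For (i), take $k=0$ and let $l\uparrow\infty$ in \eqref{order}. For (ii), take $k=l=0$. When $\mu=\sigma=0$ and $\sum_i\beta_i=1$, we have $X(t)=u+t-F_\beta(t)$. The two statistics are at most $u>0$ exactly when $X$ stays in $[0,\infty)$ and in $[0,2u]$, respectively. The vector of equal weights is majorized by every other vector of $n$ weights.

\subsection{Proof of Corollary \ref{cor_iff}}
Theorem \ref{thm_classical} gives (i)$\Rightarrow$(ii), and (iii) is a special case of (ii). Assume (iii) and let $\mu\to\infty$. With $S=\sum_i\beta_i$ and $c=\mu+S$, ruin can occur only before time $S/c$. Two or more claims arrive by then with probability $O(\mu^{-2})$. Otherwise, ruin occurs exactly when $\beta_i>u+cU_i$ for some $i$. Hence
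\[
\mu\,\PP\big(\inf_tX(t)<0\big)\longrightarrow\sum_i(\beta_i-u)^+ .
\]
The same holds for $X'$, so (iii) implies \eqref{stoploss}.

\subsection{Proof of Corollary \ref{cor_dvg}}
Condition on $N=n\ge1$ and on the ranked claims $\beta$. By exchangeability, the claims are assigned to the arrival times in uniformly random order. So the surplus has the law \eqref{X} with $\sigma=0$ and $\mu=c-S$, and the equalized surplus has this law with jumps $\beta^{[n]}$. We have
\[
\beta^{[n]}\prec\beta\prec(S,0,\dots,0),
\]
and a single claim $S$ causes ruin with probability $\min(1,(S-u)^+/c)$. Apply Corollary \ref{cor_exit}(i) and take expectations. The statement on Poisson observation follows in the same way from Theorem \ref{thm_parisian} with $k=0$.

\subsection{Proof of Corollary \ref{cor_levy}}
Condition on $X(1)$ and on the ranked jump sizes $\beta$. The original and the modified process then have the law \eqref{X} with jumps $\beta$ and $\beta^{[n']}$, where $n'$ is the smaller of $n$ and the number of jumps. (If there are no jumps, the processes coincide.) Since $\beta^{[n']}\prec_w\beta$, Theorems \ref{thm_classical} and \ref{thm_parisian} apply, and we take expectations.

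\end{document}
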